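\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LCS}{\operatorname{LCS}}
\newcommand{\Lip}{\operatorname{LCS}^{\mathrm{Lip}}}
\newcommand{\Ht}{\operatorname{Ht}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{The largest approximately common subtree of two random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The largest common subtree of two independent critical Bienaym\'e trees with $n$ vertices has size of order $\sqrt n$. Angel, Atamanchuk, Brandenberger, Donderwinkel and Khanfir, who proved this, asked how many edges one must be allowed to subdivide before the order changes. For offspring distributions with a finite exponential moment, we show that $k$ subdivisions give size of order $\sqrt n+k(\log n)^{3/2}$, for all $k$ up to $n^{1/2+c}$. The threshold is therefore $\sqrt n\,(\log n)^{-3/2}$, and the known limit law survives exactly when $k$ is negligible compared with it. If instead all distances may be distorted by a factor $1+\eps$, the size is $n^{1/2+\Theta(\eps^{2/3})}$.
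\end{abstract}

\maketitle

\section{Introduction}

A \emph{match} of two trees $t$ and $t'$ consists of a tree $T$, a subtree of $t$ and a subtree of $t'$, where each of the two subtrees is identified with a subdivision of $T$. An edge $e$ of $T$ thus has two images, which are paths with $\ell(e)\ge1$ and $\ell'(e)\ge1$ edges. The \emph{cost} of the match is the number of subdivisions that it uses,
\[\cost(T)=\sum_{e}\big(\ell(e)+\ell'(e)-2\big).\]
Let $\LCS^{(k)}(t,t')$ be the largest number of vertices of $T$ among matches of cost at most $k$. For $k=0$ this is the size $\LCS(t,t')$ of the largest common subtree.

Angel, Atamanchuk, Brandenberger, Donderwinkel and Khanfir \cite{AABDK} proved that $\LCS$ has order $\sqrt n$ for two independent critical Bienaym\'e trees of size $n$, and they found its limit law. The common subtree is this small because distances between branch-points have to agree exactly. They asked \cite[Section~6, Problem~5]{AABDK} what happens when small distortions are tolerated, and in particular how large $k$ must be for $\LCS^{(k)}$ to be much larger than $\sqrt n$. In short, the answer is that each subdivision is worth about $(\log n)^{3/2}$ vertices.

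\begin{thm}
Let $\tau_n$ and $\tau_n'$ be independent critical Bienaym\'e trees of size $n$ whose offspring distributions have a finite exponential moment. There is $c>0$ such that, for $0\le k\le n^{1/2+c}$, the quantity $\LCS^{(k)}(\tau_n,\tau_n')$ has order $\sqrt n+k(\log n)^{3/2}$ in probability.
\end{thm}

We now fix the setting and give the full statements. Let $\mu$ and $\mu'$ be probability measures on $\{0,1,\dots\}$ with mean $1$ and variances $\sigma^2,\sigma'^2>0$. Assume that for some $\theta>0$,
\begin{equation}\label{eq:exp}
\sum_{j\ge0}e^{\theta j}\big(\mu(j)+\mu'(j)\big)<\infty .
\end{equation}
Let $\tau,\tau'$ be independent Bienaym\'e trees with these offspring distributions, and let $\tau_n,\tau'_n$ be the same trees conditioned to have $n$ vertices. We only consider $n$ for which both conditionings make sense. Constants $c,C>0$ depend only on $\mu$ and $\mu'$, and unnumbered ones may change from line to line.

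\begin{thm}\label{thm:main}
There are $c,C>0$ with the following property. For every $\delta>0$ there is $A$ such that, for all large $n$, with probability at least $1-\delta$,
\begin{align}
\LCS^{(k)}(\tau_n,\tau_n')&\le A\sqrt n+Ck(\log n)^{3/2}&&\text{for all }k\ge0,\label{eq:upper}\\
\LCS^{(k)}(\tau_n,\tau_n')&\ge A^{-1}\sqrt n+ck(\log n)^{3/2}&&\text{for all }0\le k\le n^{1/2+c}.\label{eq:lower}
\end{align}
\end{thm}

To describe the threshold, we recall the result of \cite{AABDK}. Let $\tau_*$ be the tree whose root has $j$ children with probability $(j+1)\mu(j+1)$, each child carrying an independent copy of $\tau$. Define an independent $\tau_*'$ likewise from $\mu'$. Put $c_{\mu,\mu'}=\E[\LCS^\bullet(\tau_*,\tau_*')]\in[1,\infty)$, where $\LCS^\bullet$ is the largest size of a common subtree that matches root to root. Let $\LCS_3$ be the largest number of edges of a common subtree with at most three leaves. The main theorem of \cite{AABDK}, together with its Section~5, gives
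\begin{equation}\label{eq:source}
\frac{\LCS(\tau_n,\tau_n')-c_{\mu,\mu'}\LCS_3(\tau_n,\tau_n')}{\sqrt n}\xrightarrow{\ \P\ }0,\qquad \frac{\LCS(\tau_n,\tau_n')}{\sqrt n}\xrightarrow{\ \mathrm d\ }X .
\end{equation}
Here $X$ is $c_{\mu,\mu'}$ times the length of the longest Y-shaped tree common to two independent Brownian trees, rescaled by $2/\sigma$ and $2/\sigma'$.

\begin{thm}\label{thm:threshold}
Let $k_n^*=\sqrt n\,(\log n)^{-3/2}$, and let $(k_n)$ be any sequence of non-negative integers. Then $n^{-1/2}\LCS^{(k_n)}(\tau_n,\tau_n')$
\begin{enumerate}
\item[(i)] converges in distribution to $X$ if and only if $k_n/k_n^*\to0$;
\item[(ii)] tends to infinity in probability if and only if $k_n/k_n^*\to\infty$.
\end{enumerate}
\end{thm}

One can also limit the distortion locally. Call a match \emph{$\eps$-Lipschitz} if, for any two vertices of $T$ of degree other than $2$, the distances between their images in $t$ and in $t'$ differ by a factor of at most $1+\eps$. Equivalently, the two subtrees, viewed as metric trees, correspond under a $(1+\eps)$-bi-Lipschitz homeomorphism. Let $\Lip_\eps(t,t')$ be the largest size of such a match.

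\begin{thm}\label{thm:lip}
There are $c,C>0$ such that, for every fixed $\eps\in(0,1]$, with high probability
\[n^{1/2+c\eps^{2/3}}\le\Lip_\eps(\tau_n,\tau_n')\le n^{1/2+C\eps^{2/3}} .\]
\end{thm}

\subsection{Discussions}
Condition \eqref{eq:exp} holds for uniform labelled trees, uniform plane trees and uniform $d$-ary trees. It is stronger than the moment condition in \cite{AABDK}, and we need it only for the upper bounds. The lower bounds use only finite variance.

It costs about $\sqrt n$ subdivisions to align two macroscopic branch-points, so one might expect the threshold to be $\sqrt n$. Theorem~\ref{thm:threshold} shows that it is smaller. The first gain comes from mesoscopic branches, and it needs a positive fraction of all the scales to contribute.

Theorem~\ref{thm:lip} shows that the exponent $1/2$ belongs to exact matching only, since any fixed relative tolerance increases it. In particular, the largest common topological minor of $\tau_n$ and $\tau_n'$ is polynomially larger than their heights.

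Some restriction on $k$ is necessary in \eqref{eq:lower}, because $\LCS^{(k)}\le n$. We do not determine the best range.

\subsection{Outline and proof overview}

\textbf{Section \ref{sec:prelim}:} We estimate the expected number of copies in $\tau_n$ of a given shape, and we control vertices of large degree.

\textbf{Section \ref{sec:lower}:} We prove the lower bounds. Take a path in each tree. The pairs of positions at which both paths carry a subtree of height at least $L$ have density about $L^{-2}$ in the plane. If we tilt the alignment of the two paths by a slope $\delta$ on blocks of length $L/\sqrt\delta$, we catch about one such pair per block, and we gain a fraction $\sqrt\delta$ of the length. Over $J$ scales the gains add up to $J\sqrt\delta$. The tilts are orthogonal, so they cost only $\delta\sqrt J$ per unit length. With $\delta$ of order $J^{-2}$, the size doubles at a cost of $J^{-3/2}$ per unit length. We then repeat this inside the new branches. Taking $J$ of order $\log n$ explains Theorem~\ref{thm:main}, and taking $J$ of order $\eps^{-2/3}$ explains Theorem~\ref{thm:lip}.

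\textbf{Section \ref{sec:upper}:} We show that no match does better. We describe a match from its longest branches down to its shortest, which defines a sub-probability measure on shapes. A shape that occurs in both trees cannot be much less likely to occur than it is under this measure. This gives one inequality per scale, valid for all matches at once. The cost of describing one scale is controlled by the increase in arc length of a polygonal curve, and these increases telescope. Both upper bounds follow from a single weighted sum of the inequalities.

\textbf{Section \ref{sec:limit}:} Below the threshold, we show that an optimal match is essentially a Y with bounded trees attached, and we deduce Theorem~\ref{thm:threshold}.

\textbf{Section \ref{sec:open}:} We list some remaining questions.

\subsection{Related work}
The closest work is \cite{AABDK}, which treats $k=0$. We know of no earlier bounds for $k>0$ beyond those that follow from that case. We use its result \eqref{eq:source} only in the proof of Theorem~\ref{thm:threshold}(i).

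For leaf-labelled binary trees, where subdivisions are free but labels must agree, the maximum agreement subtree has been bounded below by Aldous \cite{Aldous22} and Khezeli \cite{Khezeli}, and above by Budzinski and S\'enizergues \cite{BS}. The last paper also shows that two independent Brownian trees admit no homeomorphism with H\"older exponent close to $1$. Exact common subtrees of uniform attachment trees are studied in \cite{UA}.

The gain along a single pair of paths is an instance of the phenomenon behind the exponent $3/4$ in the grid matching theorem of Leighton and Shor \cite{LS}; see also \cite{Talagrand}. It also governs last passage percolation with inverse-square tails. There, Ganguly, Ginsburg and Nam \cite{GGN} proved a lower bound of order $n(\log n)^{3/4}/\log\log n$, and Baslingker, Spivak and Vir\'ag \cite{BSV} showed that the mean has order $n(\log n)^{3/4}$. Our Lemma~\ref{lem:align} adapts the multiscale perturbation scheme of \cite{LS,GGN}. The last passage results concern one path in a field of independent weights, and they do not apply here. Our weights come from two one-dimensional sequences, and each weight is itself the solution of a matching problem. We must also optimize over subtrees, under a single budget on the total variation of the alignment.

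Our upper bound borrows three general ideas: chaining over scales \cite{Talagrand}, weighing the number of collected points against the energy of a curve \cite{BT}, and measuring deviation from a chord by a gain in length \cite{Jones}. Lemma~\ref{lem:comb} is a form of the decomposition of Geiger and Kersting \cite{GK}.

\section{Preliminaries}\label{sec:prelim}

Everything stated for $\tau$ in this section also holds for $\tau'$. We write $\#t$ and $\Ht(t)$ for the size and height of $t$, and $\xi$ for a variable with law $\mu$. The \emph{top} of a subtree of a rooted tree is its vertex nearest to the root.

\subsection{Size and height}
We use the following classical estimates:
\begin{gather}
\P(\#\tau=r)\le Cr^{-3/2}\quad(r\ge1),\qquad \P(\#\tau=n)\ge cn^{-3/2},\label{eq:size}\\
\lim_{h\to\infty}h\,\P(\Ht(\tau)\ge h)=2/\sigma^2,\label{eq:kolm}\\
\P(\Ht(\tau_r)\ge h)\le Ce^{-ch^2/r}\quad\text{whenever }\P(\#\tau=r)>0.\label{eq:adj}
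\end{gather}
The first line is a consequence of the local limit theorem (see \cite[Section~2]{AABDK}), the second is in \cite{KNS}, and the third is in \cite{ADJ}. Moreover, $n^{-1/2}\Ht(\tau_n)$ converges in law to a positive multiple of the maximum of a Brownian excursion \cite{Aldous93}.

By \eqref{eq:size}, an event has probability at most $Cn^3$ times larger for $(\tau_n,\tau_n')$ than for $(\tau,\tau')$. By \eqref{eq:size} and \eqref{eq:adj},
\begin{equation}\label{eq:local}
\sup_r\P(\#\tau=r,\ \Ht(\tau)\ge L-1)\le CL^{-3}\qquad(L\ge2).
\end{equation}

\subsection{Counting embeddings}
An \emph{embedding} is an injective map that preserves adjacency. Let $F$ be a finite rooted tree in which vertex $v$ has $d_v$ children. By the branching property, the expected number of root-preserving embeddings of $F$ in $\tau$ is $\prod_v\E[d_v!\binom{\xi}{d_v}]$. If $F$ is a plane tree and the order must be preserved, the factorials are dropped. Given that a particular map is an embedding, the subtrees rooted at the images of the leaves are independent copies of $\tau$, independent of the rest of the tree.

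A vertex with one child contributes a factor $1$. In general, since $\binom\xi d z^d\le(1+z)^\xi$, condition \eqref{eq:exp} gives
\begin{equation}\label{eq:binom}
\E\Big[\binom\xi d e^{\theta\xi/2}\Big]\le C^{d+1}\qquad(d\ge0).
\end{equation}

Now let $F$ be unrooted and let $L\ge2$ be an integer. An \emph{$L$-embedding} of $F$ in a rooted tree $t$ is an embedding that sends each leaf either to the top of the image, or to a vertex with a descendant $L-1$ generations further down. Let $N_L(F,t)$ be the number of $L$-embeddings. An embedding is an $L$-embedding as soon as the image of each leaf is the start of a path of length $L-1$ that otherwise avoids the image of $F$.

\begin{lem}\label{lem:first}
Let $H\ge\sqrt n$ and $2\le L\le2H$, and let $F$ have $m+3$ leaves, where $m\ge0$. Then
\[\E\big[N_L(F,\tau_n);\ \Ht(\tau_n)\le H\big]\le p_L(F):=C^{m+1}\Big(\frac HL\Big)^5L^{-m}\prod_{v\in F}(\deg v-1)! .\]
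\end{lem}

\begin{proof}
We may assume that $F$ has diameter at most $2H$, so that $\#F\le2H(m+3)$. Fix the vertex $o\in F$ that is sent to the top of the image, and the depth $a\le H$ of that top. The corresponding embeddings are the root-preserving embeddings of the tree obtained by hanging $F$, at $o$, from a path of length $a$. This rooted tree has $q$ leaves, where $q=m+2$ if $o$ is a leaf of $F$ and $q=m+3$ otherwise.

The out-degrees that are at least $2$ sum to at most $2q$. Also, $d_v=\deg v-1$ for $v\in F\setminus\{o\}$, and $d_o=\deg o\le m+3$. By \eqref{eq:binom}, the expected number of these embeddings in $\tau$ is at most $C^{m+1}\prod_v(\deg v-1)!$.

For each of them, the height conditions at $q-1$ of the leaves hold with probability at most $(C/L)^{q-1}$, by \eqref{eq:kolm}. Given everything except the subtree at the last leaf, its height condition and the condition $\#\tau=n$ hold together with probability at most $CL^{-3}$, by \eqref{eq:local}. Summing over $o$ and $a$ and dividing by $\P(\#\tau=n)$ gives the bound
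\[C^{m+1}n^{3/2}H\big(HL^{-m-5}+L^{-m-4}\big)\prod_v(\deg v-1)! .\]
We conclude using $n^{3/2}\le H^3$ and $L\le2H$.
\end{proof}

\subsection{Large degrees}
For a tree $T$ and $D\ge2$, call a vertex of degree at least $D$ a \emph{$D$-hub}, and put
\[\Gamma_D(T)=\sum_{v\text{ a $D$-hub of }T}(\deg v)^2.\]

\begin{lem}\label{lem:deg}
With high probability, for every match $T$ of $\tau_n$ and $\tau_n'$ and every $D\ge2$,
\[\Gamma_D(T)\le Ce^{-cD}\big(\#T+\cost(T)\big)+(\log n)^5 .\]
\end{lem}

\begin{proof}
Fix positive integers $m\le s\le n$ and $d\le n$. Suppose that a subtree of $\tau_n$ with $s$ vertices contains $m$ vertices that each have at least $d$ children in $\tau_n$, and mark these. Together with the root they span a marked plane tree. This tree is determined by three pieces of data:
\begin{itemize}
\item the depth of the top of the span of the marked vertices, which takes at most $n$ values;
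\item the marked plane tree induced on the marked vertices and their branch-points, which has at most $2m$ vertices and so takes at most $C^m$ values;
\item at most $2m$ edge lengths with sum at most $s$, which take at most $(Cs/m)^{2m}$ values.
\end{itemize}
For each choice, \eqref{eq:binom} shows that the expected number of copies in $\tau$, with at least $d$ children at each marked vertex, is at most $C^me^{-\theta dm/2}$. Our event therefore has probability at most
\[Cn^{5/2}\big(Cs^2m^{-2}e^{-\theta d/2}\big)^m .\]
This is at most $n^{-4}$ if $m\ge C'se^{-\theta d/4}+C'\log n$ with $C'$ large.

Hence, with high probability, for all $d$, every subtree $S$ of $\tau_n$ has at most $C'e^{-\theta d/4}\#S+C'\log n$ vertices with $d$ or more children. The case $m=s=1$ of the same bound shows that all degrees are at most $C\log n$ with high probability. Take for $S$ the image of $T$, which has at most $\#T+\cost(T)$ vertices. Multiply by $(d+1)^2$ and sum over $D-1\le d\le C\log n$.
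\end{proof}

Call a path \emph{plain} if none of its vertices, except possibly the last, is a $D$-hub.

\begin{lem}\label{lem:growth}
In any tree $T$, at most $D^{L+1}$ plain paths of length at most $L$ start at a given vertex. At most $D^{L+1}\Gamma_D(T)$ vertices are the end of a non-plain path of length at most $L$. Consequently, at most $D^{L+1}(\#U+\Gamma_D(T))$ vertices lie within distance $L$ of a given set $U$.
\end{lem}

\begin{proof}
The first number is at most $1+D+\dots+D^L$. A non-plain path ends with a plain path that starts at a neighbour of a hub, and there are at most $\Gamma_D(T)$ such neighbours.
\end{proof}

\section{Lower bounds by repeated doubling}\label{sec:lower}

Both lower bounds come from the following statement about unconditioned trees.

\begin{prop}\label{prop:double}
There are constants $C_1,J_0,c$ such that the following holds. Let $\ell_0$ be a power of $2$, let $N_0\ge1$ be an integer, and put $\Lambda=N_0\ell_0$. Let $J_1,\dots,J_R\ge J_0$ be integers with $16^{J_1+\dots+J_R}\le\ell_0$. Condition on any values of $\Ht(\tau)$ and $\Ht(\tau')$ that exceed $\Lambda+\ell_0$. Then, with probability at least $1-Re^{-cN_0}$, there is a match $T$ of $\tau$ and $\tau'$ with
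\[\#T\ge2^R\Lambda,\qquad \cost(T)\le C_1\Lambda\sum_{r=1}^R2^rJ_r^{-3/2},\]
which is $\eps$-Lipschitz for $\eps=C_1\max_rJ_r^{-3/2}$.
\end{prop}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:main} and \ref{thm:lip} using Proposition \ref{prop:double}]
Write $K=\log n$. Let $\ell_0$ be the power of $2$ in $(n^{1/4}/2,n^{1/4}]$, and let $N_0=\lfloor n^{1/4}/K\rfloor$. Then $\sqrt n/(4K)\le\Lambda\le\sqrt n/K$. With high probability, both $\Ht(\tau_n)$ and $\Ht(\tau_n')$ exceed $\Lambda+\ell_0$; we work on this event. For each admissible sequence $(J_r)$, the probability that this event holds and the match of Proposition~\ref{prop:double} does not exist is at most $Cn^3Ke^{-cN_0}\le n^{-2}$. We may therefore use up to $n$ sequences at once.

Let $k\le n^{1/2+c}$, and put $\Theta=kK^{3/2}/(4000C_1)$. We claim that $\LCS^{(k)}\ge\Theta/2$. If $\Theta<2\Lambda$, a common path suffices. Otherwise, let $R\ge1$ be the largest integer with $2^R\Lambda\le\Theta$, so that $R\le2cK$ for large $n$. Take
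\[J_r=\max\Big(J_0,\ \big\lceil 2^{-(R-r)/3}K/100\big\rceil\Big).\]
Then $\sum_rJ_r\le R(J_0+1)+K/20\le0.08K$ if $c$ is small, so $16^{\sum J_r}\le\ell_0$. The resulting match has at least $\Theta/2$ vertices, and its cost is at most
\[1000\,C_1K^{-3/2}\,2^R\Lambda\sum_{r\le R}2^{-(R-r)/2}\le k .\]
This proves the claim. Since also $\LCS^{(k)}\ge\min(\Ht(\tau_n),\Ht(\tau_n'))$, we obtain \eqref{eq:lower}.

For Theorem~\ref{thm:lip}, take all $J_r$ equal to $J=\max(J_0,\lceil(C_1/\eps)^{2/3}\rceil)\le C\eps^{-2/3}$, and $R=\lfloor\log_{16}(\ell_0)/J\rfloor$. The match is $\eps$-Lipschitz and has at least $n^{1/2+1/(16J)-o(1)}$ vertices.
\end{proof}

\subsection{Combs}
Put $p=\sum_{j\ge2}\mu(j)\mu(0)^{j-2}\in(0,1]$. An \emph{$\ell$-comb} for $\mu$ is a path with vertices $0,\dots,\ell$, in which each of the vertices $1,\dots,\ell$ independently may be joined by an edge to the root of a tree, called its \emph{tooth}. For each plane tree $t$ with $\Ht(t)\le\ell$, the tooth equals $t$ with probability $p\,\P(\tau=t)$. With the remaining probability there is no tooth. Given their heights, the teeth are independent copies of $\tau$ conditioned on those heights.

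\begin{lem}\label{lem:comb}
Let $h>(N+1)\ell$. The tree $\tau$ conditioned on $\Ht(\tau)=h$ can be coupled with $N$ independent $\ell$-combs so that it contains them, laid end to end starting from the root.
\end{lem}

\begin{proof}
Let $v_0,\dots,v_h$ be the path from the root to the leftmost vertex of depth $h$. The subtree rooted at $v_1$ is a copy of $\tau$ conditioned to have height $h-1$, and it is independent of the rest of the tree. By induction, the parts of $\tau$ that hang from $v_0,v_1,\dots$ are independent.

Let $x\le N\ell$ and $a=h-x>\ell$, and let $t$ have height at most $\ell$. The probability that $v_{x+1}$ is the first child of $v_x$, and that $v_x$ has a second child whose subtree is $t$, equals
\[\frac{\P(\Ht(\tau)=a-1)}{\P(\Ht(\tau)=a)}\,\P(\tau=t)\sum_{j\ge2}\mu(j)\,\P(\Ht(\tau)\le a-1)^{j-2}.\]
The fraction is at least $1$, since a tree of height $a$ has a child subtree of height $a-1$ and the mean offspring is $1$. The sum is at least $p$. Independent thinning now gives the teeth exactly the required law.
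\end{proof}

\subsection{Aligning two combs}

\begin{lem}\label{lem:align}
There are constants $\kappa\ge1$ and $J_0$ such that the following holds for $J\ge J_0$ and $\ell\ge16^J$. Take independent $\ell$-combs for $\mu$ and $\mu'$. Using only the heights of the teeth and extra randomness, one can select pairs $(x,x')\in\{1,\dots,\ell-1\}^2$, each with a weight $L\ge8\cdot16^{-J}\ell$, such that:
\begin{enumerate}
\item[(i)] the teeth at $x$ and at $x'$ exist and have height at least $L$;
\item[(ii)] the pairs lie on the graph of a piecewise linear bijection of $[0,\ell]$ whose slopes differ from $1$ by at most $10\kappa J^{-3/2}\le1/4$;
\item[(iii)] the total weight $V$ satisfies $V\le\sqrt\kappa\,\ell$ and $\E[V]\ge8\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
We choose $\kappa$ at the end, and then $J_0$ large in terms of $\kappa$. For $1\le i\le J$, put
\[\delta=\kappa J^{-2},\qquad \omega=5\delta\sqrt J,\qquad G_i=4^{1-i}\ell,\qquad L_i=G_i\sqrt\delta .\]
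For $J\ge J_0$ we have $2\omega\le1/4$, $G_i\ge12$, $\delta G_i\ge1$ and $8\cdot16^{-J}\ell\le L_i\le\ell/2$, and $L_J$ is as large as we wish.

By \eqref{eq:kolm}, there is $c_0\in(0,1]$, independent of $\kappa$, such that a given vertex of either comb has a tooth of height at least $L_i$ with probability at least $2c_0/L_i$. Note that $\sum_{i'\le i}c_0/L_{i'}\le2c_0/L_i$. By stochastic domination, we can couple the heights in the first comb with independent Bernoulli variables $Z_{x,i}$ of mean $c_0/L_i$, so that $Z_{x,i}=1$ implies that $x$ has a tooth of height at least $L_i$. Define $Z'_{x',i}$ in the same way for the second comb.

\emph{Construction.} We build functions $f_0,\dots,f_J$ on $[0,\ell]$. Each $f_i$ is linear on the \emph{pieces} of a partition, and all these pieces have length at least $G_i/4$. Start with $f_0(x)=x$ and a single piece.

At stage $i$, call a piece of $f_{i-1}$ \emph{active} if its slope is within $\omega$ of $1$. Leave the other pieces unchanged. Cut each active piece into \emph{blocks} with lengths in $[G_i,2G_i]$. In each block, look for integers $x,x'$ such that
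\[x\text{ is in the open middle third of the block},\quad |x'-f_{i-1}(x)|\le\delta G_i,\quad Z_{x,i}=Z'_{x',i}=1 .\]
If there are none, the block becomes a piece and the function is unchanged on it. Otherwise, select one such pair and give it weight $L_i$. Split the block at $x$ into two pieces, set $f_i(x)=x'$, and keep the values at the ends of the block.

A stage changes slopes by at most $3\delta$, so all slopes stay within $\omega+3\delta\le2\omega$ of $1$. Selected pairs stay on the graph at later stages. This proves (i) and (ii).

\emph{Number of blocks.} The function $f_i'-f_{i-1}'$ has mean zero on each piece of $f_{i-1}$, and all earlier slopes are constant there. These increments are therefore orthogonal in $L^2[0,\ell]$, which gives
\[\int_0^\ell(f_i'-1)^2\le9J\delta^2\ell\le\omega^2\ell/2 .\]
So the active pieces always have total length at least $\ell/2$. Stage $i$ thus has between $\ell/(4G_i)$ and $\ell/G_i$ blocks. In particular $V\le J\sqrt\delta\,\ell=\sqrt\kappa\,\ell$.

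\emph{Success in a block.} Condition on the earlier stages, which are independent of the variables $Z_{x,i},Z'_{x',i}$. A block offers at least $G_i/4$ values of $x$. Each has between $\delta G_i$ and $3\delta G_i$ candidate partners $x'$, and each $x'$ is a candidate for at most $4\delta G_i$ values of $x$. The number $N$ of successful pairs therefore satisfies
\[\E[N]\ge\frac{\delta G_i^2}4\cdot\frac{c_0^2}{L_i^2}=\frac{c_0^2}4,\qquad \E[N^2]\le\Big(1+\frac{7c_0\delta G_i}{L_i}\Big)\E[N]+\E[N]^2\le8\E[N]+\E[N]^2 .\]
Hence $\P(N\ge1)\ge c_0^2/33$, and $\E[V]\ge c_0^2\sqrt\kappa\,\ell/132$. This is at least $8\ell$ for large $\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:double}]
Put $\ell_r=16^{-J_r}\ell_{r-1}$ and $N_r=2^r\Lambda/\ell_r$, which are positive integers. Lemma~\ref{lem:comb} gives $N_0$ independent pairs of $\ell_0$-combs.

Suppose that we have $N_{r-1}$ independent pairs of $\ell_{r-1}$-combs. Apply Lemma~\ref{lem:align} to each pair, independently, with $J=J_r$. By Hoeffding's inequality, the selected pairs have total weight at least $4N_{r-1}\ell_{r-1}$, except with probability $e^{-32N_{r-1}/\kappa}\le e^{-32N_0/\kappa}$. Given the heights and the selection, the teeth are independent Bienaym\'e trees conditioned on their heights. By Lemma~\ref{lem:comb}, two selected teeth of weight $L\ge8\ell_r$ each contain $\lceil L/(2\ell_r)\rceil$ independent $\ell_r$-combs laid end to end. We pair these in order. This yields at least $N_r$ independent pairs of $\ell_r$-combs, and we keep exactly $N_r$ of them, discarding from the far ends.

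If all $R$ rounds succeed, we assemble the match. In each pair of combs used, identify the two initial vertices, the two final vertices, and the selected pairs. Consecutive identified points are at some distances $g$ and $g'$ in the two trees. They contribute a path of $\min(g,g')$ edges to $T$, at cost $|g-g'|$. Include also the edges that lead to the teeth used.

For the combs aligned in round $r$ we have $|g-g'|\le10\kappa J_r^{-3/2}g$, and their total length in each tree is $2^{r-1}\Lambda$. The last generation of combs has total length $2^R\Lambda$ and is matched exactly. The claims follow with $C_1=20\kappa$.
\end{proof}

\section{Upper bounds by encoding}\label{sec:upper}

\subsection{Strategy}
Let $T$ be a match that is not a path. We cut it greedily into paths, called \emph{branches}. All lengths $|b|$ are measured in $T$.

Take a longest path of $T$. Take a vertex farthest from it, and let $\rho$ be the point at which the geodesic from this vertex meets the path. The three paths from $\rho$ obtained in this way are the \emph{trunks}, and their union is denoted by $Y$. Then, repeatedly, take a vertex farthest from the union of the branches built so far, and add the geodesic that joins it to this union. These paths are the \emph{side branches}.

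Every branch is oriented away from $\rho$ and ends at a leaf. The \emph{parent} of a side branch is the branch that contains its start as a non-initial vertex. If the start is $\rho$, the parent is the first trunk. The greedy choice has three consequences.
\begin{enumerate}
\item[(B1)] A side branch is no longer than any branch built before it.
\item[(B2)] If $b'$ is a child of $b$, the part of $b$ beyond the start of $b'$ has length at least $|b'|$.
\item[(B3)] Every vertex is at distance less than $L$ from the union of $Y$ and the side branches of length at least $L$.
\end{enumerate}
We write $\cost(b)$ for the total cost of the edges of $b$. The next proposition is the core of the paper.

\begin{prop}\label{prop:master}
There are constants $c_1\in(0,1)$, $L_*$ and $C$ such that the following holds. Fix $A\ge1$, $\beta\in(0,1]$, $\eta\in(0,c_1\beta]$ and $n$, and put $H=A\sqrt n$. Outside an event of probability at most $4/A$, if both $\tau_n$ and $\tau_n'$ have height at most $H$, then every match $T$ that is not a path has the following property.

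Let $L_0\ge L_*$ be a power of $2$, and put $D=L_0^{3/2}$. Suppose that all side branches have length at most $h$, where $1\le h\le2H$, and that those whose parent is a trunk have length at least $L_1\ge1$. Let $W$ be the sum of $|b|^{1+\beta}$ over the side branches of length at least $L_0$. Then
\begin{equation}\label{eq:master}
W\le C\Big[\eta^{-3/2}\sum_b|b|^\beta\cost(b)+\Big(\frac\eta\beta+\frac1{L_1}\Big)H^{1+\beta}+h^{1+\beta}\log\frac{4AH}h+\Gamma_D(T)\Big],
\end{equation}
where $b$ runs over the trunks and the side branches of length at least $L_0$.
\end{prop}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:main} and \ref{thm:lip} using Proposition \ref{prop:master}]
We may assume that both heights are at most $H$, and that the conclusions of Lemma~\ref{lem:deg} and Proposition~\ref{prop:master} hold. This has probability at least $1-Ce^{-cA^2}-4/A-o(1)$. A match that is a path has at most $2H+1$ vertices. For any other match, (B3) and Lemma~\ref{lem:growth} give
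\begin{equation}\label{eq:grow}
\#T\le D^{L_0+1}\big(6H+1+W+\Gamma_D(T)\big).
\end{equation}
Since $D=L_0^{3/2}$, for every fixed $c>0$ we have
\begin{equation}\label{eq:close}
D^{L_0+1}e^{-cD}\to0\qquad\text{as }L_0\to\infty .
\end{equation}
By Lemma~\ref{lem:deg}, we can therefore fix a constant $L_0$ so large that, when \eqref{eq:master} or twice \eqref{eq:master} is inserted in \eqref{eq:grow}, the terms $\Gamma_D(T)$ contribute at most $\frac14(\#T+\cost(T))+C(\log n)^5$. Take $h=2H$, $L_1=1$ and $\eta=c_1\beta$.

For Theorem~\ref{thm:main}, let $\beta=1/\log n$. For large $n$, both $|b|^\beta$ and $(2H)^\beta$ are at most $e$. We obtain
\[\#T\le C(\log n)^{3/2}\cost(T)+CA\log(2A)\sqrt n\]
for all matches simultaneously. This is \eqref{eq:upper}, after renaming $A$.

For Theorem~\ref{thm:lip}, let $T$ be $\eps$-Lipschitz. Consider a maximal path whose inner vertices have degree $2$, and let $g,g'$ be the lengths of its images. We may replace it by a path of $\min(g,g')$ edges and cost $|g-g'|$, which does not decrease $\#T$. After this, $\cost(b)\le\eps|b|$ for every branch, and $\cost(T)\le\#T$.

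Take $\beta=C_2\eps^{2/3}$, with $C_2$ so large that $C\eta^{-3/2}\eps\le1/2$ for the constant $C$ in \eqref{eq:master}. We may assume that $\beta\le1$, since otherwise the bound $\#T\le n$ suffices. The first term of \eqref{eq:master} is then at most $W/2+2(2H)^{1+\beta}$. We absorb $W/2$ and use \eqref{eq:grow} to get $\#T\le C_An^{(1+\beta)/2}$, with $C_A$ depending on $A$. This is at most $n^{1/2+\beta}$ for large $n$, and $A$ is arbitrary.
\end{proof}

The rest of this section proves Proposition~\ref{prop:master}. Put
\[\lambda=\eta^{-3/2},\qquad \jb u=\sqrt{1+u^2},\qquad j_*=\lfloor\log_2(2H)\rfloor .\]
Let $M\ge2$ be a constant, to be chosen in Section~\ref{sec:sum}. Until then, the constants $C$ and $C_0$ do not depend on $M$.

\subsection{A reference measure on pairs of shapes}
For a scale $i\ge1$ and a slope $s\in\mathbb R$, put
\[a=a_i(s)=\eta\jb{\lambda s}+M2^{-i},\]
and for integers $g\ge1$ and $y\in\Z$ define
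\begin{equation}\label{eq:q}
q_{i,s}(g,y)=\frac{M^2}{3\cdot4^i}\exp\Big(-\frac M{2^i}\Big(ag+\frac{|y-sg|}a\Big)\Big).
\end{equation}
This is a sub-probability measure. Indeed, put $G=2^i/(Ma)$ and $G'=2^ia/M\ge1$. The prefactor is $1/(3GG')$, while $\sum_{g\ge1}e^{-g/G}\le G$ and $\sum_ye^{-|y-sg|/G'}\le1+2G'\le3G'$.

Fix $1\le j\le j_*$ and put $L=2^j$. We define a random procedure that draws a pair of trees. It starts with three abstract branches of scale $j_*$, and it expands branches in their order of creation. A branch carries a list of \emph{nodes} in $\Z^2$, initially just $(0,0)$. A node $(x,z)$ stands for a point at distance $x$ from the start of the branch in the first tree, and at distance $x+z$ in the second.

To expand a branch of scale $i_0$, perform one \emph{sweep} for each $i=i_0,i_0-1,\dots,j$. The sweep visits from left to right the \emph{old} nodes, meaning those present when it begins. At an old node, let $s$ be the slope of the segment to the next old node, with $s=0$ at the last one. Place a cursor on the node, and repeatedly choose one of three instructions, each with probability $1/3$.
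\begin{itemize}
\item \emph{Stay}: create a child branch of scale $i$ at the cursor.
\item \emph{Move}: draw $(g,y)$ from $q_{i,s}$ and translate the cursor by $(g,y)$. Make this point a node, and create a child branch of scale $i$ there.
\item \emph{Stop}: pass to the next old node, or end the sweep if there is none.
\end{itemize}
The run is discarded if a draw falls in the missing mass of $q_{i,s}$, or if $x$ or $x+z$ fails to increase strictly along the nodes in the order visited.

The list of instructions of a finite run that is not discarded is a \emph{word} $w$. Its probability $Q_j(w)$ satisfies $\sum_wQ_j(w)\le1$. A word determines two trees $F_w$ and $F_w'$. In each of them, a branch is a path that passes through its nodes at the prescribed distances and continues for one edge after the last node. The three initial branches start at a common vertex, and each child starts at its node. Put
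\[\mathcal Z_j=\sum_wQ_j(w)\,\frac{N_L(F_w,\tau_n)\,N_L(F_w',\tau_n')}{p_L(F_w)\,p_L(F_w')} ,\]
where $p_L$ is the bound of Lemma~\ref{lem:first}, with one constant valid for both $\mu$ and $\mu'$.

By that lemma and independence, the expectation of $\mathcal Z_j$ on the event that both heights are at most $H$ is at most $1$. We have $\sum_{j\le j_*}2^j/(AH)\le4/A$. So by Markov's inequality, outside an event of probability at most $4/A$, if both heights are at most $H$ then
\begin{equation}\label{eq:Z}
\mathcal Z_j\le AH2^{-j}\qquad\text{for all }1\le j\le j_* .
\end{equation}
From now on we assume the height bounds and \eqref{eq:Z}. The remaining argument is deterministic.

\subsection{The energy of a sweep}
Fix a match $T$ that is not a path. The \emph{scale} of a side branch is $i(b)=\lfloor\log_2|b|\rfloor\le j_*$. To a vertex of a branch $b$ we associate the point $(x,z)$, where $x$ and $x+z$ are the distances from the image of the start of $b$ to the image of this vertex, in $\tau_n$ and in $\tau_n'$.

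Let $x_b\le|b|+\cost(b)$ be the length of the image of $b$ in $\tau_n$. Consider the function on $[0,x_b]$ that interpolates linearly between $(0,0)$ and the starts of the children of $b$ of scale at least $i$, and that is constant after the last of these points. Let $u_i$ be its derivative, and put
\[\mathcal L_{b,i}=\int_0^{x_b}\jb{\lambda u_i},\qquad \Delta_{b,i}=\mathcal L_{b,i}-\mathcal L_{b,i+1}.\]
Thus $\mathcal L_{b,i}$ is the arc length of the graph after stretching it vertically by $\lambda$. Since $\int|u_i|\le\cost(b)$ and $\lambda\ge1$,
\begin{equation}\label{eq:arc}
x_b\le\mathcal L_{b,i}\le x_b+\lambda\cost(b)\le|b|+2\lambda\cost(b).
\end{equation}
If $b$ has a child of scale $i$, define
\[E_{b,i}=\Delta_{b,i}+(2\eta+M2^{-i})\big(|b|+2\lambda\cost(b)\big).\]
Otherwise put $E_{b,i}=0$. Let $E_i=\sum_bE_{b,i}$.

\begin{lem}\label{lem:energy}
We have $\Delta_{b,i}\ge0$ and $\sum_i\Delta_{b,i}\le\lambda\cost(b)$. Moreover, in a sweep that lists the children of $b$ of scale $i$, after those of larger scale have been listed,
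\[\sum_{\text{moves}}\Big(ag+\frac{|y-sg|}a\Big)\le E_{b,i}.\]
\end{lem}

\begin{proof}
For real $u$ and $v$, put $\psi(u,v)=\jb u-\jb v-v(u-v)/\jb v$. From the identity $\jb u^2\jb v^2-(1+uv)^2=(u-v)^2$ we get
\begin{equation}\label{eq:psi}
\psi(u,v)=\frac{\jb u\jb v-1-uv}{\jb v}=\frac{(u-v)^2}{\jb v\,(\jb u\jb v+1+uv)}\ge\frac{(u-v)^2}{2\jb u\jb v^2}.
\end{equation}
Between consecutive old nodes, $u_{i+1}$ is constant and equals the mean of $u_i$. After the last old node, $u_{i+1}=0$. The linear term in $\psi$ therefore integrates to zero, and
\[\Delta_{b,i}=\int_0^{x_b}\psi(\lambda u_i,\lambda u_{i+1})\ge0 .\]
The bound on $\sum_i\Delta_{b,i}$ follows from \eqref{eq:arc} by telescoping.

If $b$ has no child of scale $i$, there is no move. Otherwise, a move crosses an interval of length $g$ on which $u_i=y/g$ and $u_{i+1}=s$, and these intervals are disjoint. The sum is thus at most $\int_0^{x_b}(a+|u_i-u_{i+1}|/a)$, with $a=a_i(u_{i+1})$. First,
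\[\int_0^{x_b} a=\eta\mathcal L_{b,i+1}+M2^{-i}x_b .\]
Second, by \eqref{eq:psi} and the relation $(\eta\lambda)^{-1}=\sqrt\eta$,
\[\frac{|u_i-u_{i+1}|}a\le\sqrt\eta\,\frac{|\lambda u_i-\lambda u_{i+1}|}{\jb{\lambda u_{i+1}}}\le\sqrt{2\eta\jb{\lambda u_i}\,\psi(\lambda u_i,\lambda u_{i+1})}\le\eta\jb{\lambda u_i}+\psi(\lambda u_i,\lambda u_{i+1}).\]
Integrating and using \eqref{eq:arc} completes the proof.
\end{proof}

\subsection{One inequality per scale}
Let $B_j$ be the set of side branches of scale at least $j$. Put
\[m_j=\#B_j,\qquad S_j=\sum_{b\in B_j}(i(b)-j+1)\ge m_j .\]
For a side branch $b$, let $d(b)$ be the degree in $T$ of its start.

\begin{lem}\label{lem:scale}
There is a constant $C_0\ge1$, independent of $M$, such that for $1\le j\le j_*$,
\begin{equation}\label{eq:scale}
2m_j\log M\le C_0S_j+C_0\log\frac{4AH}{2^j}+M\sum_{i\ge j}2^{-i}E_i+\sum_{b\in B_j}\log_+\frac{M^2d(b)}{4^j}.
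\end{equation}
\end{lem}

\begin{proof}
Put $L=2^j$. The right side is non-negative, so assume that $m_j\ge1$. By (B1), the trunks then have length at least $L$.

Let $r_{v,i}$ be the number of branches in $B_j$ that start at $v$ and have scale $i$, and let $r_v=\sum_ir_{v,i}$. Choose an order within each of these groups of $r_{v,i}$ branches. Listing the trunks and the branches of $B_j$ according to our procedure then gives a word $w$. The match provides embeddings of $F_w$ in $\tau_n$ and of $F_w'$ in $\tau_n'$. By (B2), each branch continues for at least $L$ edges beyond its last node, so these are $L$-embeddings.

The word and the embeddings together determine the chosen orders. Neither $Q_j(w)$ nor the values of $p_L$ depend on these orders. Hence
\begin{equation}\label{eq:Zlow}
\mathcal Z_j\ge\frac{Q_j(w)}{p_L(F_w)\,p_L(F_w')}\prod_{v,i}r_{v,i}! .
\end{equation}
Call $b\in B_j$ \emph{first} if it is created by a move, and \emph{extra} if it is created by a stay. We estimate the three factors in \eqref{eq:Zlow}.

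\emph{The word.} There are $m_j$ moves and stays, and there is one stop for each old node in each sweep. The initial node of a side branch $b$ is old in $i(b)-j+1$ sweeps, and that of a trunk in $j_*-j+1$ sweeps. A node created together with a first branch $b$ is old in $i(b)-j$ sweeps. So there are at most $3S_j+3(j_*-j+1)$ instructions. For a first branch, the prefactor in \eqref{eq:q} is $\frac13(M/L)^24^{-(i(b)-j)}$. Lemma~\ref{lem:energy} now gives
\[\log Q_j(w)\ge-CS_j-C\log\frac{4H}L+\sum_{b\text{ first}}2\log\frac ML-M\sum_{i\ge j}2^{-i}E_i .\]

\emph{The shapes.} Both trees have $m_j+3$ leaves. Their vertices of degree at least $3$ correspond to $\rho$ and to the vertices $v$ with $r_v\ge1$, and have degree at most $r_v+3$. Since $(r+2)!\le2\cdot3^rr!$,
\[-\log\big(p_L(F_w)\,p_L(F_w')\big)\ge2m_j\log L-Cm_j-10\log\frac{4H}L-2\sum_v\log r_v! .\]

\emph{The orders.} Apply the multinomial theorem with the weights $2^{-(i-j+1)}$, $i\ge j$, whose sum is $1$. This gives $\prod_{v,i}r_{v,i}!\ge2^{-S_j}\prod_vr_v!$.

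One copy of $\prod_vr_v!$ remains uncancelled. At most one first branch starts at each vertex, and $r!\le r^{r-1}$ for $r\ge1$, so $\prod_vr_v!\le\prod_{b\text{ extra}}d(b)$. Altogether,
\[\log\mathcal Z_j\ge\sum_{b\text{ first}}2\log M+\sum_{b\text{ extra}}\log\frac{L^2}{d(b)}-CS_j-C\log\frac{4H}L-M\sum_{i\ge j}2^{-i}E_i .\]
Finally, $\log(L^2/d)\ge2\log M-\log_+(M^2d/L^2)$. Comparing with \eqref{eq:Z} gives \eqref{eq:scale}.
\end{proof}

\subsection{Summing over scales}\label{sec:sum}

\begin{proof}[Proof of Proposition \ref{prop:master}]
Fix $M$ by $2\log M=4C_0+1$. Choose $c_1$ and $L_*\ge M^4$ so that
\begin{equation}\label{eq:small}
2M\,(4c_1+2M/L_*)\le1/8 .
\end{equation}
Write $L_0=2^{j_0}$, and put $\widetilde W=\sum_{b\in B_{j_0}}2^{i(b)(1+\beta)}\ge W/4$. Multiply \eqref{eq:scale} by $2^{j(1+\beta)}$ and sum over $j_0\le j\le\log_2h$. No side branch has a larger scale, so
\[\sum_j2^{j(1+\beta)}m_j\ge\widetilde W,\qquad \sum_j2^{j(1+\beta)}S_j\le\widetilde W\sum_{r\ge0}(r+1)2^{-r}=4\widetilde W .\]
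The second term on the right of \eqref{eq:scale} contributes at most $Ch^{1+\beta}\log(4AH/h)$.

In the last term, a branch $b$ contributes at most $\sum_j4^j\log_+(M^2d(b)4^{-j})\le CM^2d(b)$. It contributes nothing unless $d(b)>L_0^2/M^2\ge D$. At most $d$ branches start at a vertex of degree $d$, so the total is at most $CM^2\Gamma_D(T)$. By the choice of $M$, we get
\begin{equation}\label{eq:almost}
\frac W4\le Ch^{1+\beta}\log\frac{4AH}h+C\,\Gamma_D(T)+2M\sum_b\sum_{i\ge j_0}2^{i\beta}E_{b,i}.
\end{equation}

By (B1), $E_{b,i}=0$ unless $2^i\le|b|$. In particular, branches shorter than $L_0$ do not contribute. Since $\sum_{2^i\le|b|}2^{i\beta}\le2|b|^\beta/\beta$, Lemma~\ref{lem:energy} gives
\[\sum_{i\ge j_0}2^{i\beta}E_{b,i}\le|b|^\beta\Big[\lambda\cost(b)+\Big(\frac{4\eta}\beta+\frac{2M}{L_0}\Big)\big(|b|+2\lambda\cost(b)\big)\Big].\]
For a trunk we also have $E_{b,i}=0$ unless $2^i>L_1/2$, so $L_0$ may be replaced here by $\max(L_0,L_1/2)$. Trunks have length at most $2H$. By \eqref{eq:small}, the last term of \eqref{eq:almost} is therefore at most
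\[\frac W8+C\lambda\sum_b|b|^\beta\cost(b)+C\Big(\frac\eta\beta+\frac1{L_1}\Big)H^{1+\beta}.\]
Absorbing $W/8$ proves \eqref{eq:master}.
\end{proof}

\section{The limit law below the threshold}\label{sec:limit}

\begin{prop}\label{prop:stable}
If $k=o(k_n^*)$, then for every $\delta>0$, with high probability
\[\LCS^{(k)}(\tau_n,\tau_n')\le c_{\mu,\mu'}\LCS_3(\tau_n,\tau_n')+10\delta\sqrt n .\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:threshold} using Proposition \ref{prop:stable}]
Part (ii) follows from Theorem~\ref{thm:main} and monotonicity in $k$. If $k_n=o(k_n^*)$, the convergence in (i) follows from Proposition~\ref{prop:stable}, from \eqref{eq:source} and from $\LCS^{(k)}\ge\LCS$.

Suppose instead that $k_n/k_n^*$ is bounded below along a subsequence. By \eqref{eq:lower} and monotonicity, there is a constant $x>0$ such that $\LCS^{(k_n)}\ge2x\sqrt n$ with high probability along it. On the other hand, $\LCS_3\le3\Ht(\tau_n)$, and the maximum of a Brownian excursion is arbitrarily small with positive probability. Thus \eqref{eq:source} gives $\P(X\le x)>0$, and convergence to $X$ fails.
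\end{proof}

Two lemmas are needed. In both, $A$ is fixed and $H=A\sqrt n$.

\begin{lem}\label{lem:Y}
Let $k=o(\sqrt n)$ and fix $\eps\in(0,1)$. With probability tending to $0$, both heights are at most $H$ and some match of cost at most $k$ has a side branch longer than $\eps\sqrt n$.
\end{lem}

\begin{proof}
Put $L=\lceil\eps\sqrt n\rceil$. For $g\ge0$, let $F_g$ be a path of length $g$ with two leaves attached at each end. The parent of the first side branch is a trunk. If this side branch has length at least $L$, then (B1) and (B2) give $L$-embeddings of some $F_g$ in $\tau_n$ and some $F_{g'}$ in $\tau_n'$, with $g\le2H$ and $|g-g'|\le k$. By Lemma~\ref{lem:first} with $m=1$, the probability is at most $CH(k+1)(H/L)^{10}L^{-2}$, which tends to $0$.
\end{proof}

Call a path in a rooted tree \emph{monotone} if one endpoint is an ancestor of the other. Given such a path $(x_0,\dots,x_g)$ and $0<i<g$, let $t_i$ be the component of $x_i$ after the edges of the path are deleted, rooted at $x_i$.

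\begin{lem}\label{lem:lln}
Let $k=o(\sqrt n)$ and fix $B,\delta>0$. With high probability, the following holds for all monotone paths in $\tau_n$ and $\tau_n'$ that stay at depth at most $H$. Let $g,g'$ be their lengths. Let $i\mapsto i'$ be any increasing bijection from a set $I\subseteq\{1,\dots,g-1\}$ to a set $I'\subseteq\{1,\dots,g'-1\}$, where each set omits at most $k$ elements. Then
\[\sum_{i\in I}\min\big(\LCS^\bullet(t_i,t'_{i'}),B\big)\le c_{\mu,\mu'}\#I+\delta\sqrt n .\]
\end{lem}

\begin{proof}
Fix the lengths and directions of the paths, the depths of their lower endpoints, and the sets $I,I'$. There are at most $CH^4\big(\sum_{i\le k}\binom{\lfloor H\rfloor}{i}\big)^2=e^{o(\sqrt n)}$ choices. We use the many-to-one formula \cite[Section~2]{AABDK}. It says that the expected sum of a function of $(t_i)$, over all such paths in $\tau$, is the expectation of that function at independent copies of $\tau_*$.

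The expected number of bad pairs of paths in $(\tau,\tau')$ is therefore the probability that a sum of $\#I\le H$ independent variables in $[0,B]$, each of mean at most $c_{\mu,\mu'}$, exceeds $c_{\mu,\mu'}\#I+\delta\sqrt n$. By Hoeffding's inequality, this is at most $\exp(-2\delta^2\sqrt n/(AB^2))$. Sum over the choices and multiply by $Cn^3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
Let $T$ be a largest match of cost at most $k$. If $T$ is a path, then $\#T\le\LCS_3+1$ and we are done, so assume that it is not.

Fix a large $A$. By Theorem~\ref{thm:main} and \eqref{eq:adj}, outside an event whose probability tends to $0$ as $n\to\infty$ and then $A\to\infty$, both heights and $\#T+k$ are at most $H$. We also assume the conclusions of Lemmas~\ref{lem:deg}, \ref{lem:Y} and~\ref{lem:lln}, and that of Proposition~\ref{prop:master} with $\beta=1/\log n$ and $\eta=\gamma\beta$. The constants $L_0,\gamma,\eps,L_1,B$ are chosen below, in this order, in terms of $A$ and $\delta$ only.

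\emph{Tall pendant trees.} Let $L_1\ge L_0$. Call a component of $T\setminus Y$ \emph{short} if all its vertices are at distance less than $L_1$ from $Y$. Let $T^\circ$ be the match obtained by deleting the short components. The branches of $T$ that lie in $T^\circ$ form a greedy decomposition of $T^\circ$. Its side branches have length at most $h=\eps\sqrt n$, and those whose parent is a trunk have length at least $L_1$.

Let $W$ be the sum in Proposition~\ref{prop:master} for $T^\circ$. Every vertex of $T^\circ\setminus Y$ is within distance $L_0$ of a side branch of $T^\circ$ of length at least $L_0$. These branches have at most $2W$ vertices in total. So Lemma~\ref{lem:growth}, inequality \eqref{eq:master} and Lemma~\ref{lem:deg} give
\[\frac{\#(T^\circ\setminus Y)}{\sqrt n}\le CD^{L_0+1}\Big[\gamma^{-3/2}\frac k{k_n^*}+\Big(\gamma+\frac1{L_1}\Big)A+\eps\log\frac{4A^2}\eps+Ae^{-cD}+o(1)\Big].\]
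By \eqref{eq:close}, we can fix $L_0$ so that the term $Ae^{-cD}$ contributes at most $\delta$. Then take $\gamma$ and $\eps$ small and $L_1$ large. For large $n$ we obtain $\#(T^\circ\setminus Y)\le2\delta\sqrt n$.

\emph{Short pendant trees.} For $v\in Y$, let $P_v$ consist of $v$ and the short components adjacent to it. Take a large $D'$, and put $B=(D')^{L_1+1}$. Let $\widehat P_v$ be the subtree of $P_v$ that is reached from $v$ by plain paths, with respect to $D'$-hubs of $T$. By Lemmas~\ref{lem:growth} and~\ref{lem:deg}, if $D'$ is large enough then
\[\#\widehat P_v\le B,\qquad \sum_{v\in Y}\#(P_v\setminus\widehat P_v)\le B\,\Gamma_{D'}(T)\le\delta\sqrt n .\]

For each of the two images of $Y$, cut $Y$ at the vertex that corresponds to its top. If the top lies inside the image of an edge, remove that edge instead. This splits the three trunks into at most five paths, which cover the vertices of $Y$ and whose images are monotone in both trees.

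Let $v$ be an inner vertex of one of these paths, with images $x_i$ and $x'_{i'}$. If no edge of $P_v$ is subdivided, then $\#\widehat P_v\le\min(\LCS^\bullet(t_i,t'_{i'}),B)$. This covers all but at most $k+10$ vertices of $Y$. Lemma~\ref{lem:lln} then gives
\[\sum_{v\in Y}\#\widehat P_v\le c_{\mu,\mu'}\#Y+5\delta\sqrt n+B(k+10).\]

Finally, both images of each trunk are at least as long as the trunk itself. So $Y$ is an exact common subtree, and $\#Y\le\LCS_3+1$. Adding the bounds gives $\#T\le c_{\mu,\mu'}\LCS_3+10\delta\sqrt n$ for large $n$. Letting $A\to\infty$ completes the proof.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item Does $\LCS^{(k)}/(k(\log n)^{3/2})$ converge to a constant when $k=n^a$, with $a$ slightly above $1/2$? What is the limit law of $n^{-1/2}\LCS^{(k)}$ when $k/k_n^*$ tends to a positive constant?
\item Let $M_n$ be the size of the largest common topological minor of $\tau_n$ and $\tau_n'$. Is $\LCS^{(k)}$ of order $k\,(\log(M_n/k))^{3/2}$ whenever $k_n^*\le k\le M_n/2$?
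\item Do the upper bounds hold under the moment condition of \cite{AABDK}? Finite variance alone is not enough, by their counterexample for $k=0$.
\item Does $\log\Lip_\eps/\log n$ converge for fixed $\eps$, and is the limit $\frac12+(a+o(1))\eps^{2/3}$ as $\eps\to0$, for a constant $a$?
\end{enumerate}

\end{document}
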